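\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\bk}{\mathbf k}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Non-uniqueness in the hybrid problem of reconstructing conductivity and permittivity from one interior radio-frequency field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At the Larmor frequency an MRI scanner gives access to one complex component, $H^+=(H_1+iH_2)/2$, of the magnetic field inside a body. Electrical Properties Tomography attempts to recover from it one complex function, the isotropic admittivity $\gamma=\sigma+i\omega\varepsilon$. We prove that for the three-dimensional Maxwell system uniqueness fails on a dense set. For every excitation, and in every $C^\infty$ neighbourhood of every smooth admittivity, there are uncountably many smooth admittivities, with different conductivities, which produce exactly the same $H^+$ throughout the body and exactly the same electromagnetic field outside a prescribed small ball. As a consequence, even logarithmic stability fails at a generic admittivity. In contrast, uniqueness holds under a non-vanishing condition if one of $\sigma$ and $\varepsilon$ is known. The proof combines approximate solutions of an equation of Lewy type with an oscillatory iteration which converges in $C^\infty$.
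\end{abstract}

\section{Introduction}

Electrical Impedance Tomography (EIT) tries to image the conductivity of a body from measurements made on its surface. For smooth conductivities the solution depends on the data with a logarithmic modulus of continuity \cite{Ale}, and this cannot be improved \cite{Man}. Hybrid methods add data from the interior. The expectation, confirmed in many cases (see \cite{KS}), is that such data restore good stability.

Magnetic Resonance Imaging (MRI) is one source of interior data. For a direct current it can provide the current density $J$ \cite{JSH}, and little of this information is needed. The magnitude of one current, together with its boundary voltage, determines the conductivity \cite{NTT}. Stability estimates are proved in \cite{MS,LM}, and Moradifam, Nachman and Timonov \cite{MNT} gave a convergent reconstruction algorithm. Thus one measured function determines one unknown function.

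A scanner, however, senses only one component of the magnetic field, and to obtain $J$ the body has to be rotated. This is one reason for the interest in radio-frequency currents. These may be injected \cite{SJAH}, or induced by the scanner's own coil as in Electrical Properties Tomography (EPT) \cite{Haa,Kat}. See \cite{Rev} for a review. In this paper we ask whether one measured function still determines one unknown function in this setting.

Let $\Omega\subset\R^3$ be a bounded open set, and let the frequency $\omega$ and the permeability $\mu$ be positive constants. An \emph{admittivity} is a function $\gamma=\sigma+i\omega\varepsilon\in C^\infty(\Omega)$ with conductivity $\sigma>0$ and permittivity $\varepsilon>0$. The fields satisfy
\begin{equation}\label{max}
\nabla\times E=-i\omega\mu H,\qquad \nabla\times H=\gamma E\qquad\hbox{in }\Omega .
\end{equation}
We grant full knowledge, in modulus and phase, of the transmit field
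\[
H^+=\tfrac12\,\zeta\cdot H,\qquad \zeta=(1,i,0).
\]
(In the MRI literature $\mu H^+$ is denoted by $B_1^+$.) The problem is to find $\gamma$.

If all three components of $H$ are known, there is a local formula for $\gamma$ wherever $H\cdot\nabla\times H\ne0$, due to Nachman, Wang, Ma and Joy \cite{NWMJ}. Several complete fields even determine anisotropic admittivities \cite{GB}. For $H^+$ alone, the analytical results rely on simplifications. The standard formula $\gamma=\Delta H^+/(i\omega\mu H^+)$ assumes that $\gamma$ is locally constant. Song and Seo \cite{SS} assume $\partial_3\gamma=0$. Ammari, Kwon, Lee, Kang and Seo \cite{AKLKS} set $H_3=0$ and obtain a first order equation for $\gamma$ with complex coefficients. They point out that, in view of Lewy's example \cite{Lew}, such equations need not be solvable. See also \cite{Pal,Ard}. The full system is inverted numerically in \cite{CSI}. To our knowledge, the question of uniqueness for the full system has remained open.

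Our main result answers it in the negative, near every medium and for every excitation.

\begin{theorem}\label{main}
Let $\gamma_0$ be an admittivity and let $(E^0,H^0)$ be any smooth solution of (\ref{max}) with $\gamma=\gamma_0$. Let $B\Subset\Omega$ be an open ball and let $k\ge1$ be an integer. Then there are admittivities $\gamma_j=\sigma_j+i\omega\varepsilon_j$ and corresponding smooth solutions $(E^j,H^j)$ of (\ref{max}), $j=1,2$, such that
\begin{enumerate}
\item[(a)] $(\gamma_j,E^j,H^j)-(\gamma_0,E^0,H^0)$ has compact support in $B$ and $C^k$ norm less than $1/k$;
\item[(b)] $\zeta\cdot H^1=\zeta\cdot H^2$ everywhere in $\Omega$;
\item[(c)] $\sigma_1\not\equiv\sigma_2$ and $\varepsilon_1\not\equiv\varepsilon_2$.
\end{enumerate}
\end{theorem}

Nothing changes outside $B$. Hence the theorem applies to any model of the coil, the electrodes and the surrounding medium, and no measurement of these fields outside $B$ can remove the ambiguity. The background may be homogeneous, and $H^+$ may be free of zeros.

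\begin{corollary}\label{many}
In the setting of Theorem \ref{main} there is an uncountable family of solutions $(\gamma,E,H)$ which satisfy (a), have the same $H^+$, and have pairwise different conductivities.
\end{corollary}

To discuss stability, let $\partial\Omega$ be smooth, with normal $\mathbf n$, and let $\mathcal A\subset C^\infty(\overline\Omega)$ be the set of $\gamma$ with $\sigma,\varepsilon>0$ on $\overline\Omega$. Prescribe $\mathbf n\times E$ on $\partial\Omega$ to be the trace of a fixed field in $H(\mathrm{curl},\Omega)$, and let
\[
\DD(\gamma)=(H^+,\ \mathbf n\times H|_{\partial\Omega})\in L^2(\Omega)\times H^{-1/2}(\partial\Omega)^3 .
\]

\begin{corollary}\label{unstable}
Let $\psi:[0,\infty)\to[0,\infty)$ be continuous with $\psi(0)=0$, and let $B\Subset\Omega$ be a ball. For every $\gamma$ in a dense $G_\delta$ subset of $\mathcal A$ there are $\gamma_j\in\mathcal A$, equal to $\gamma$ outside $B$, such that $\gamma_j\to\gamma$ in $C^\infty(\overline\Omega)$ and
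\[
\|\sigma_j-\sigma\|_{L^2}>j\,\psi\big(\|\DD(\gamma_j)-\DD(\gamma)\|\big).
\]
\end{corollary}

In this sense the hybrid problem is less stable than EIT with full boundary data. The cause is that the unknown is complex, as the following companion result shows.

\begin{theorem}\label{unique}
Let $(\gamma_j,E^j,H^j)$, $j=1,2$, be smooth solutions of (\ref{max}) which agree outside a compact set $K\subset\Omega$ and satisfy $\zeta\cdot H^1=\zeta\cdot H^2$. Assume that the third component of $E^1$ has no zero in $K$. If $\sigma_1\equiv\sigma_2$ or $\varepsilon_1\equiv\varepsilon_2$, then the two solutions coincide.
\end{theorem}

\begin{remark}
The difference $\gamma_1-\gamma_2$ in Theorem \ref{main} is small and rapidly oscillating. We do not claim that $\gamma_0$ itself shares its data with another admittivity. The theorem also does not concern restricted classes, such as piecewise constant media, or the use of several excitations.
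\end{remark}

Our approach starts from the linearized problem, which is governed by a complex vector field of Lewy type. Following H\"ormander \cite{Hor}, we construct wave packets which are invisible to infinite order. We superpose them, with frequencies tending to infinity at the boundary of a ball. The use of increasing frequencies comes from the counterexamples to uniqueness in the Cauchy problem \cite{Coh,Ali}. There the remaining error is absorbed into a coefficient which can be chosen freely. Here no such coefficient exists, since the coefficients of the equation for the difference must themselves solve Maxwell's equations.

We remove the error by a different mechanism. An oscillating scalar coefficient acts on average like an anisotropic one \cite{MSp,Tar}; removal of anisotropy by oscillations also appears in recent counterexamples for rough conductivities \cite{Rough}. We show that oscillations can be added to both media at once, keeping their transmit fields exactly equal, and that they provide enough freedom to cancel an arbitrary small error. This leads to an iteration in the spirit of Nash \cite{N1,N2}. An inner loop, related to that of K\"all\'en \cite{Kal}, makes each step accurate to any order, and this gives convergence in $C^\infty$.

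Section 2 studies the difference of two solutions. It contains the proof of Theorem \ref{unique} and the construction of the wave packets. Section 3 presents the iteration and proves its convergence. Theorem \ref{main} is proved in Section 4, and the corollaries in Section 5.

\section{The equation for the difference}

Dot and cross products on $\C^3$ are bilinear, and $|\cdot|$ is the Hermitian norm. We write $\|\cdot\|_l$ for the $C^l$ norm and $K_r$ for the closed $r$-neighbourhood of a set $K$. With $\kappa=-i\omega\mu\gamma$ and $\CC=\nabla\times\nabla\times$, the system (\ref{max}) becomes
\begin{equation}\label{cc}
\CC E=\kappa E .
\end{equation}
Suppose $(E,\kappa)$ is a solution. Then $(E+e,\kappa+\delta)$ is a solution with the same $H^+$ if and only if
\begin{equation}\label{diff}
\CC e=(\kappa+\delta)e+\delta E,\qquad \zeta\cdot\nabla\times e=0 .
\end{equation}
We call $e$ \emph{constrained} if $\zeta\cdot\nabla\times e=0$. Every field of the form $\nabla p+b\zeta$ is constrained.

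Let $D=\partial_1+i\partial_2$. Where $E_3\neq0$, define
\[
\rho=\frac{\zeta\cdot E}{E_3},\qquad \tau=\frac{\bar\zeta\cdot E}{E_3},\qquad X=D-\rho\,\partial_3,\qquad Y=\bar D-\tau\,\partial_3 .
\]
We identify $X$ and $Y$ with the vectors $(1,i,-\rho)$ and $(1,-i,-\tau)$. Then
\begin{equation}\label{XY}
X\cdot E=Y\cdot E=0,\qquad X\cdot\zeta=0,\qquad Y\cdot\zeta=2,\qquad E\times\zeta=-iE_3X .
\end{equation}

\subsection{Real differences}

We use the Carleman estimate of Salo and Tzou \cite{ST} (see also \cite[Section 2]{KU}). Let $\varphi=x_1+hx_1^2/(2\theta)$ and $s\in\R$. For $0<h\ll\theta\ll1$ and $v\in C_c^\infty(\Omega)$,
\begin{equation}\label{carl}
\frac h{\sqrt\theta}\,\|v\|_{H^{s+2}_h}\le C\|e^{\varphi/h}h^2\Delta(e^{-\varphi/h}v)\|_{H^s_h},
\end{equation}
where $\|v\|_{H^s_h}=\|(1-h^2\Delta)^{s/2}v\|_{L^2}$ and $C$ is independent of $h$ and $\theta$.\\

{\bf Proof of Theorem \ref{unique}.} Let $E=E^1$, $e=E^2-E^1$ and $\delta=\kappa_2-\kappa_1$. Apply $\zeta\cdot\nabla\times$ to the first equation in (\ref{diff}). Since $\nabla\times\CC e=-\Delta\nabla\times e$, we obtain
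\[
iE_3\,X\delta=\delta\,\zeta\cdot\nabla\times E+\zeta\cdot(\nabla\kappa_2\times e)
\]
near $K$. By hypothesis $\delta$ is real or purely imaginary. Hence the real vector field $X_0=\partial_1-(\re\rho)\partial_3$ satisfies $|X_0\delta|\le|X\delta|\le C(|\delta|+|e|)$. Write $[v]=\|e^{\varphi/h}v\|_{L^2}$. Since $X_0\varphi\ge1/2$, integration by parts in $\int|\delta|^2X_0(e^{2\varphi/h})$ gives, for small $h$,
\begin{equation}\label{transp}
[\delta]\le Ch[e].
\end{equation}
Let $G=\delta E/\kappa_2$. By (\ref{diff}) the field $\kappa_2(e+G)$ is divergence free, so
\[
-\Delta e=\nabla\nabla\cdot G+\nabla\big((e+G)\cdot\nabla\kappa_2/\kappa_2\big)+\kappa_2(e+G).
\]
Now (\ref{carl}) with $s=-2$, together with (\ref{transp}), yields
\[
h\theta^{-1/2}[e]\le C([\delta]+h[e])\le Ch[e].
\]
For small $\theta$ this forces $e=0$, and then $\delta=0$. \hfill$\Box$

\subsection{Complex differences}

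Consider the rational function
\[
g(\rho,\tau,\nu)=\frac{\rho(\tau-\nu)}{\rho(\tau+\nu)+2}.
\]
It satisfies
\begin{equation}\label{gid}
1-g=\frac{2(\rho\nu+1)}{\rho(\tau+\nu)+2},\qquad g_\tau=\frac{2\rho(\rho\nu+1)}{(\rho(\tau+\nu)+2)^2}.
\end{equation}
Let $(E,\kappa)$ be a smooth solution of (\ref{cc}) with $\kappa\ne0$. We call a point \emph{non-degenerate} if the following six quantities are non-zero there:
\begin{equation}\label{nd}
\begin{gathered}
E_3,\qquad E\cdot E,\qquad \tau-\bar\rho,\qquad \rho(\tau+\bar\rho)+2,\qquad \im(\bar X\rho),\\
\Theta:=g\,X\kappa+\kappa\,(g_\rho X\rho+g_\tau X\tau+g_\nu\bar X\rho).
\end{gathered}
\end{equation}
Here $g$ and its partial derivatives are evaluated at $(\rho,\tau,\bar\rho)$. The condition $\im(\bar X\rho)\ne0$ says that $X$, $\bar X$ and $[X,\bar X]$ are independent, as they are for Lewy's operator.

\begin{lemma}\label{packet}
Let $x_0$ be non-degenerate. For $y$ near $x_0$ and large $\lambda$ there are smooth pairs $(e,\delta)=(e,\delta)_{y,\lambda}$, supported in $\{|x-y|\le\lambda^{-1/3}\}$, such that $e$ is constrained and
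\begin{equation}\label{pk1}
\|(e,\delta)\|_l\le C_l\lambda^l,\qquad \|\CC e-\kappa e-\delta E\|_l\le C_{l,N}\lambda^{-N}\qquad\hbox{for all }l,N .
\end{equation}
Moreover, for $|x-y|\le2/\lambda$,
\begin{equation}\label{pk2}
(\lambda X\cdot e,\ Y\cdot e)=e^{i\lambda\phi}\big((c_1,c_2)+O(\lambda^{-1})\big),
\end{equation}
where $|e^{i\lambda\phi}|\ge1/2$, and the numbers $c_1,c_2$ depend only on $y$ and satisfy $C^{-1}\le|c_j|\le C$. All bounds are uniform in $y$.
\end{lemma}
{\bf Proof.} We first work with formal power series at $y$.

\emph{The phase.} Use the linear coordinates $z=\zeta\cdot(x-y)$ and $t=x_3-y_3+\re(\rho(y)\bar z)$. In these coordinates
\[
X=2\partial_{\bar z}-(\rho-\rho(y))\partial_t,\qquad \rho-\rho(y)=r_1z+r_2\bar z+r_3t+\cdots,\qquad 2r_1=\bar X\rho(y).
\]
An equation $Xv+cv=f$ can therefore be solved degree by degree, and the terms of $v$ which do not contain $\bar z$ can be prescribed freely. In particular $X\phi=0$ has a solution with
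\[
\pm\phi=t+\tfrac12r_1|z|^2+\re\big(\tfrac12r_2\bar z^2+r_3t\bar z\big)\pm it^2+O(|x-y|^3),
\]
where $\pm$ is the sign of $\im r_1$. The quadratic part of $\im\phi$ is positive definite. Put $\phi_3=\partial_3\phi$ and $\nu=\bar D\phi/\phi_3$. Then $\phi_3(y)=\pm1$, $\nu(y)=\bar\rho(y)$, and
\[
D\phi=\rho\phi_3,\qquad Y\phi=(\nu-\tau)\phi_3,\qquad \nabla\phi\cdot\nabla\phi=(\rho\nu+1)\phi_3^2 .
\]
Applying $\bar D$ and $\partial_3$ to $X\phi=0$ gives $X\nu=\bar D\rho-\nu\,\partial_3\rho$, which equals $\bar X\rho$ at $y$. Thus, with $g=g(\rho,\tau,\nu)$,
\begin{equation}\label{Theta}
X(\kappa g)(y)=\Theta(y).
\end{equation}

\emph{The amplitudes.} Take $e=\nabla p+b\zeta$ and set
\[
F=\CC e-\kappa e=\nabla Db-\zeta(\Delta+\kappa)b-\kappa\nabla p,\qquad \delta=F_3/E_3 .
\]
The third component of $F-\delta E$ is zero. Its products with $\zeta$ and $\bar\zeta$ are
\[
X\cdot F=XDb-\kappa Xp,\qquad Y\cdot F=YDb-2(\Delta+\kappa)b-\kappa Yp .
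\]
Let $h=(i\lambda)^{-1}$, $p=he^{i\lambda\phi}\sum_{j\ge0}h^jp_j$ and $b=h^2e^{i\lambda\phi}\sum_{j\ge0}h^jb_j$. The equations $Y\cdot F=0$ and $X\cdot F=0$ become
\begin{align*}
-\phi_3^2\,(\rho(\tau+\nu)+2)\,b_j+\kappa\phi_3(\tau-\nu)\,p_j&=\cdots,\\
X(\rho\phi_3b_j)-\kappa Xp_j&=\cdots,
\end{align*}
where the right sides involve only terms of index less than $j$ and vanish for $j=0$. The first equation determines $b_j$ from $p_j$. The second then reads
\[
\kappa(1-g)Xp_j-X(\kappa g)\,p_j=\cdots .
\]
By (\ref{gid}), $1-g\ne0$ at $y$. We can therefore solve these equations successively, with $p_0(y)=1$. By (\ref{Theta}), $Xp_0=\Theta/(\kappa(1-g))\ne0$ at $y$.

\emph{Summation.} Each coefficient of these series is bounded uniformly in $y$. Borel's construction in the variables $(x,1/\lambda)$ gives a smooth phase, independent of $\lambda$, and smooth amplitudes with these expansions and with bounds uniform in $y$. Near $y$ we have $\im\phi\ge c|x-y|^2$. Multiply $p$ and $b$ by $\chi(\lambda^{1/3}(x-y))$, where $\chi$ is supported in the unit ball and equals $1$ near $0$, and define $e$ and $\delta$ as above.

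The first bound in (\ref{pk1}) is clear from the formulas for $e$ and $F$. The second follows from $|x-y|^{2N}e^{-c\lambda|x-y|^2}=O(\lambda^{-N})$; the terms containing derivatives of the cutoff carry a factor $e^{-c\lambda^{1/3}}$. Finally $X\cdot e=Xp$ and $Y\cdot e=Yp+2b$. This gives (\ref{pk2}) with $c_1=-iXp_0(y)$ and $c_2=\pm(\bar\rho-\tau)(y)$. \hfill$\Box$\\

By (\ref{pk2}), the direction of $e$ modulo $E$ depends on the frequency. In Section 4 this will allow us to keep $e\times E$ away from zero.

\section{An iteration and its convergence analysis}

In this section we show that an approximate pair of solutions can be made exact in a region where $e\times E\neq0$. It is convenient to write the second solution as
\[
(\tilde E,\tilde\kappa)=(E+ae,\kappa+a\delta),
\]
with a constant $a\in[0,1]$. For $U=(E,\kappa,e,\delta)$ let
\[
\Phi_a(U)=(\CC E,\CC e)-Q(U,U),\qquad Q(U,U)=(\kappa E,\ \kappa e+\delta E+a\delta e),
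\]
where $Q$ is symmetric and bilinear. For $a>0$, the equation $\Phi_a(U)=0$ says that both pairs solve (\ref{cc}). We usually omit the index $a$. For an increment $u=(E',\kappa',e',\delta')$,
\begin{gather*}
\Phi(U+u)=\Phi(U)+\Phi'(U)u-Q(u,u),\\
\Phi'(U)u=\big(\CC E'-\kappa E'-\kappa'E,\ \ \CC e'-\tilde\kappa e'-\delta'\tilde E-\kappa'e-\delta E'\big).
\end{gather*}
We call $u$ constrained if $e'$ is constrained.

Fix real unit vectors $\eta_1,\dots,\eta_{10}$ such that no non-zero homogeneous cubic polynomial vanishes at all of them. A generic choice will do, since these polynomials form a space of dimension ten. We shall assume that
\begin{equation}\label{H}
|U|\le C_0,\qquad |\kappa|,\ |\tilde\kappa|,\ |\det(\zeta,\eta_j,\tilde E)|\ \ge\ C_0^{-1}\quad(1\le j\le10).
\end{equation}

\subsection{The mean effect of an oscillation}

Let $\xi\in\R^3\setminus\{0\}$ and $\eta=\xi/|\xi|$. An amplitude is a tuple $A=(q,P,V,s,p,b)$ of functions, where $V$ takes values in $\{V\in\C^3:\eta\cdot V=0\}$ and the other entries are scalar. It defines the constrained increment
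\[
W_\xi[A]=\left(\frac{\nabla(Pe^{i\xi\cdot x})}{i|\xi|}+\frac{Ve^{i\xi\cdot x}}{|\xi|^2},\ \ qe^{i\xi\cdot x},\ \ \frac{\nabla(pe^{i\xi\cdot x})}{i|\xi|}+\frac{b\zeta e^{i\xi\cdot x}}{|\xi|^2},\ \ se^{i\xi\cdot x}\right).
\]
For large $|\xi|$ the leading part of $e^{-i\xi\cdot x}W_\xi[A]$ is $(P\eta,q,p\eta,s)$. The leading part of $e^{-i\xi\cdot x}\Phi'(U)W_\xi[A]$ is
\[
S_\eta A=\big(V-\kappa P\eta-qE,\ \ b(\zeta-(\eta\cdot\zeta)\eta)-\tilde\kappa p\eta-s\tilde E-qe-\delta P\eta\big).
\]
If $\kappa\tilde\kappa\det(\zeta,\eta,\tilde E)\neq0$, the restriction of $S_\eta$ to $\{q=0\}$ is an isomorphism onto $\C^6$. Indeed the first component determines $(P,V)$, and the second then determines $(s,p,b)$. Consequently there is a unique $A_\eta$ with $q=1$ and $S_\eta A_\eta=0$. Let $v_\eta=(P\eta,1,p\eta,s)$ be the corresponding leading part, and note that $v_{-\eta}=v_\eta$. Define $\GG=\GG_a(U):\C^{11}\to\C^6$ by
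\[
\GG(c_0,\dots,c_{10})=c_0\,(0,\tilde E)+2\sum_{j=1}^{10}c_j\,Q(v_{\eta_j},v_{\eta_j}).
\]
The first term is the effect of a non-oscillating change of $\delta$. The others are the mean effects of pairs of waves with opposite frequencies. The matrix $\GG$ is a smooth function of $(a,U)$ near the compact set defined by (\ref{H}). Let $s_{\min}(\GG)=\min_{|v|=1}|\GG^Tv|$ be its least singular value.

\begin{lemma}\label{span}
Let $a=0$, and assume (\ref{H}) and $|E\cdot E|\ge C_0^{-1}$. Then $s_{\min}(\GG)\ge c\,|e\times E|$, where $c>0$ depends only on $C_0$ and the $\eta_j$.
\end{lemma}
{\bf Proof.} Write $\ell_F(\eta)=\det(\zeta,\eta,F)$. Solving $S_\eta A_\eta=0$ gives
\[
P=-\frac{\eta\cdot E}\kappa,\qquad s=-\frac{\ell_e(\eta)}{\ell_E(\eta)},\qquad p=\Big(s-\frac\delta\kappa\Big)P-\frac{\eta\cdot e}\kappa .
\]
Since $Q(v_\eta,v_\eta)=(P\eta,(p+sP)\eta)$, we find
\[
-\kappa\,Q(v_\eta,v_\eta)=\Big((\eta\cdot E)\eta,\ \big(\eta\cdot e+(2s-\delta/\kappa)\,\eta\cdot E\big)\eta\Big).
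\]
Assume $e\times E\ne0$. Let $\alpha,\beta\in\C^3$, $t=|\GG^T(\alpha,\beta)|$ and $\alpha'=\alpha-(\delta/\kappa)\beta$. Then $|\beta\cdot E|\le t$. Also the homogeneous cubic
\begin{equation}\label{cubic}
\ell_E(\eta)\big[(\alpha'\cdot\eta)(E\cdot\eta)+(\beta\cdot\eta)(e\cdot\eta)\big]-2\ell_e(\eta)(\beta\cdot\eta)(E\cdot\eta)
\end{equation}
is $O(t)$ at each $\eta_j$, so its coefficients are $O(t)$.

Restrict (\ref{cubic}) to the complex plane $\Pi=\{\eta\in\C^3:E\cdot\eta=0\}$. There it equals $\ell_E(\eta)(\beta\cdot\eta)(e\cdot\eta)$. The norm of a linear form $F\cdot\eta$ on $\Pi$ is $\mathrm{dist}(F,\C E)=|F\times E|/|E|$. The norm of $\ell_E$ on $\Pi$ is bounded below, because $|\ell_E(\eta_1)|\ge C_0^{-1}$, $\ell_E(E)=0$, and the splitting $\C^3=\Pi\oplus\C E$ has bounded projections. By compactness, the norm of a product of three linear forms is comparable to the product of their norms. Hence
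\[
|\beta\times E|\,|e\times E|\le Ct .
\]
The identity $(E\cdot E)\beta=(\beta\cdot E)E+E\times(\beta\times E)$ now gives $|\beta|\le Ct/|e\times E|$. Returning to (\ref{cubic}) on all of $\C^3$, we get $|\alpha'|\le C(t+|\beta|)$. Thus $|\alpha|+|\beta|\le Ct/|e\times E|$. \hfill$\Box$

\subsection{One step of the iteration}

Let $M$ be a large parameter. We say that a function $f$ has \emph{order} $r$ if $|\partial^\alpha f|\le C_\alpha M^{r+|\alpha|}$ for all multi-indices $\alpha$. Orders add under multiplication.

\begin{lemma}\label{step}
Let $K$ be compact and $m\ge3$. Suppose that on $K_{1/M}$ the function $U$ satisfies (\ref{H}) and has order $0$, and that $\GG(U)$ has a right inverse of order $1$. Let $R$ be supported in $K$ and have order $-2m-3$. Then for every $N$ and all $M\ge M_0$ there is a smooth constrained $w$, supported in $K_{1/M}$, such that
\[
\|w\|_l\le C_lM^{-m+13l}\quad(l\ge0),\qquad \|\Phi(U+w)-\Phi(U)+R\|_0\le CM^{-N}.
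\]
The constants $M_0,C,C_l$ depend only on $m$, $N$ and the constants in the hypotheses.
\end{lemma}
{\bf Proof.} Let $\xi_j=M^{3+j}\eta_j$, and for $\bk\in\Z^{10}$ let $\xi_\bk=\sum k_j\xi_j$. We work with finite sums $\sum f_\bk e^{i\xi_\bk\cdot x}$, keeping track of the coefficients $f_\bk$, and we call $f_0$ the mean. The indices which occur will lie in a finite set depending only on $N$.

For such an index $\bk\ne0$, the last non-zero term of $\xi_\bk$ dominates. So for large $M$ we have $M^4/2\le|\xi_\bk|\le CM^{13}$, and $\eta=\xi_\bk/|\xi_\bk|$ is within $O(1/M)$ of some $\pm\eta_j$. By (\ref{H}), the inverse of $S_\eta|_{\{q=0\}}$ then has order $0$. Moreover, if $A$ has order $r$, the coefficients of $W_{\xi_\bk}[A]$ and of $\Phi'(U)W_{\xi_\bk}[A]$ differ from their leading parts by terms of order $r-3$.

Choose $\chi$ of order $0$, equal to $1$ on $K$ and supported in $K_{1/M}$, and let
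\[
w^0=M^{-m}\sum_{j=1}^{10}W_{\xi_j}[\chi A_{\eta_j}].
\]
Call $\bk$ positive if $\bk\ne0$ and all $k_j\ge0$. For a sum $w$ write
\[
\Phi'(U)w-Q(w,w)+R=\sum Z_\bk e^{i\xi_\bk\cdot x}.
\]
We construct constrained sums $w^n$, $n\ge0$, with the following properties.
\begin{enumerate}
\item[(i)] The coefficients of $w^n-w^0$ have order $-m-2$.
\item[(ii)] The coefficients of $w^n$ are supported in $K_{1/M}$, and those whose index is not positive are supported in $K$.
\item[(iii)] For $w=w^n$, the mean $Z_0$ has order $-2m-3-n$ and the other $Z_\bk$ have order $-m-3-n$.
\end{enumerate}
A sum of positive indices is positive, so (ii) implies the same statement for the $Z_\bk$. For $n=0$ we have $Z_0=R$, and the other $Z_\bk$ have order $\max\{-m-3,-2m\}=-m-3$. We pass from $w^n$ to $w^{n+1}$ in two stages.

\emph{1. Cancel the oscillating terms.} Add $\sum_{\bk\ne0}W_{\xi_\bk}[A_\bk]$, where $A_\bk$ has $q=0$ and solves $S_\eta A_\bk=-Z_\bk$ with $\eta=\xi_\bk/|\xi_\bk|$. This increment has coefficients of order $-m-3-n$ and preserves (i) and (ii). The new quadratic terms have order $-2m-3-n$. Hence the new $Z_\bk$ with $\bk\ne0$ have order $-m-6-n$. The new mean $Z_0'$ has order $-2m-3-n$ and is supported in $K$.

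\emph{2. Cancel the mean.} Use the right inverse to solve $\GG(c_0,\dots,c_{10})=Z_0'$. The $c_j$ have order $-2m-2-n$ and are supported in $K$. Add
\[
w'=(0,0,0,c_0)+M^m\sum_{j=1}^{10}W_{-\xi_j}[c_jA_{-\eta_j}].
\]
Its coefficients have order $-m-2-n$, so (i) and (ii) are preserved.

The mean of $\Phi'(U)w'$ is $-c_0(0,\tilde E)$. Since $\chi=1$ on $K$, the mean of $-2Q(w^0,w')$ is $-2\sum c_jQ(v_{\eta_j},v_{\eta_j})$ up to order $-2m-5-n$. These two leading terms cancel $Z_0'$. By (i), all the other new quadratic terms have order $-2m-4-n$. So the new mean has order $-2m-4-n$. The oscillating terms created by $w'$ have order $-m-5-n$ if they are linear, and order $-2m-2-n\le-m-5-n$ if they are quadratic. This proves (iii) for $n+1$.

The sum $w=w^N$ has the required properties. \hfill$\Box$

\subsection{Convergence}

In the next statement all objects depend on an index which runs through a countable set. One of them is a parameter $\Lambda\ge2$ which tends to infinity, in the sense that it lies below any given bound for only finitely many indices. Constants do not depend on the index. We call $f$ \emph{negligible} if $\|f\|_l=O(\Lambda^{-N})$ for all $l$ and $N$.

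\begin{proposition}\label{exact}
Let $K$ be compact and $a\in[0,1]$. Let $U$ be smooth, and suppose that on $K_{1/\Lambda}$ it satisfies (\ref{H}) and
\[
|\partial^\alpha U|\le C_\alpha\Lambda^{|\alpha|}\quad\hbox{for all }\alpha,\qquad s_{\min}(\GG_a(U))\ge\Lambda^{-1}.
\]
Let $f$ be negligible and supported in $K$. Then for all but finitely many indices the equation
\[
\Phi_a(U+u)=\Phi_a(U)+f
\]
has a smooth constrained solution $u$ supported in $K_{1/\Lambda}$, and $u$ is negligible.
\end{proposition}
{\bf Proof.} Let $T\ge\Lambda$, let $m\ge3$ be an integer and put $N=8m+17$. A smooth constrained $u$ will be called a $(T,m)$-approximation if
\begin{gather*}
\supp u\subset K_{\Lambda^{-1}-T^{-1}},\qquad \|u\|_0\le\Lambda^{-2}-T^{-2},\qquad \|u\|_l\le T^l\quad(l\le N),\\
\|\Phi(U+u)-\Phi(U)-f\|_0\le T^{-N}.
\end{gather*}
A $(T,m+1)$-approximation is also a $(T,m)$-approximation. We discard finitely many indices, so that any change of $U$ by at most $\Lambda^{-2}$ preserves (\ref{H}), with $2C_0$ in place of $C_0$, and leaves $s_{\min}(\GG)\ge1/(2\Lambda)$.

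\emph{Claim.} For each $m$ there is $T_m$, independent of the index, with the following property. If $T\ge T_m$ and $u$ is a $(T,m)$-approximation, then there is a $(T^{53},m+1)$-approximation $u^+$ with
\begin{equation}\label{incr}
\|u^+-u\|_l\le T^{-3m+52l}\qquad(l\le N).
\end{equation}

In the proof of the claim constants may depend on $m$. Mollify $u$ at scale $T^{-2}$, using a kernel supported in the unit ball whose moments of orders $1,\dots,N$ vanish. The result $u_*$ is constrained, and
\[
\|u_*-u\|_l\le CT^{-N+2l}\quad(l\le N),\qquad \|u_*\|_l\le C_lT^{2l}\quad(l\ge0).
\]
The error $R=\Phi(U+u_*)-\Phi(U)-f$ is supported in $K'=K_{\Lambda^{-1}-T^{-1}+T^{-2}}$. It satisfies $\|R\|_0\le CT^{-N+4}$ and $\|R\|_l\le C_lT^{2l+4}$ for all $l$. Interpolation between $C^0$ and $C^{Nl}$ gives
\[
\|R\|_l\le C_lT^{-N+5+2l}=C_lT^{-8m-12+2l}\qquad(l\ge0).
\]
Take $M=T^4$. Then $R$ has order $-2m-3$ and $U+u_*$ has order $0$. For large $T$ we have $\|u_*\|_0\le\Lambda^{-2}$, so $\GG=\GG(U+u_*)$ satisfies $|(\GG\GG^*)^{-1}|\le4T^2$. Also $|\partial^\alpha\GG|\le C_\alpha T^{2|\alpha|}$. Hence the right inverse $\GG^*(\GG\GG^*)^{-1}$ has derivatives $O(T^{2+4|\alpha|})$, and so has order $1$.

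Lemma \ref{step}, applied to $U+u_*$ and $K'$, gives a constrained $w$ supported in $K'_{T^{-4}}$ such that
\[
\|w\|_l\le C_lT^{-4m+52l},\qquad \|\Phi(U+u_*+w)-\Phi(U)-f\|_0\le CT^{-53(N+8)-1}.
\]
Let $u^+=u_*+w$. For large $T$ we obtain (\ref{incr}), and $\|u^+\|_l\le CT^{52l}\le T^{53l}$ for $1\le l\le N+8$. The conditions on the support and on $\|u^+\|_0$ hold because $T^{-2}+T^{-4}\le T^{-1}-T^{-53}$ and $T^{-3m}\le T^{-2}-T^{-106}$. This proves the claim.

Enlarge the $T_m$ so that they increase to infinity, and so that $\|f\|_0\le\Lambda^{-8m-17}$ whenever $\Lambda\ge T_m$. For $T\ge T_3$ let $m(T)$ be the largest $m$ with $T_m\le T$. Assume $\Lambda\ge T_3$, and define
\[
\Lambda_n=\Lambda^{53^n},\qquad m_0=m(\Lambda),\qquad m_{n+1}=\min\{m_n+1,\ m(\Lambda_{n+1})\}.
\]
The sequence $m_n$ is non-decreasing, tends to infinity, and satisfies $\Lambda_n\ge T_{m_n}$. Since $u_0=0$ is a $(\Lambda,m_0)$-approximation, the claim produces $(\Lambda_n,m_n)$-approximations $u_n$ for all $n$. By (\ref{incr}),
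\[
\|u_{n+1}-u_n\|_l\le\Lambda_n^{-2m_n}\qquad\hbox{as soon as }m_n\ge52l .
\]
Therefore $u_n$ converges in every $C^l$ to a constrained solution $u$ supported in $K_{1/\Lambda}$. If $m(\Lambda)\ge52l$, then $\|u\|_l\le2\Lambda^{-2m(\Lambda)}$. Since $m(\Lambda)\to\infty$, the solution is negligible. \hfill$\Box$

\begin{remark}\label{single}
Lemma \ref{step} and Proposition \ref{exact} also hold for the single equation, with $U=(E,\kappa)$ and $\Phi(U)=\CC E-\kappa E$. In the proofs one deletes the second component of $\Phi$ and the variables $e,\delta,s,p,b,c_0$. Condition (\ref{H}) reduces to $|U|\le C_0$ and $|\kappa|\ge C_0^{-1}$, and
\[
\GG(c_1,\dots,c_{10})=-2\kappa^{-1}\sum c_j(\eta_j\cdot E)\eta_j .
\]
This map is onto whenever $E\ne0$. Indeed, if $\alpha$ annihilates its range, then the cubic $(\alpha\cdot\eta)(E\cdot\eta)^2$ vanishes at every $\eta_j$, so $\alpha=0$.
\end{remark}

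\section{Construction of the two admittivities}

We first show that a non-degenerate point can be created without disturbing the exterior field.

\begin{lemma}\label{generic}
Let $(E,\kappa)$ be a smooth solution of (\ref{cc}) in a ball $B$, with $\kappa\ne0$. Let $x_0\in B$ and $E(x_0)\ne0$. Then $(E,\kappa)$ is a limit in $C^\infty$ of solutions which agree with it outside a fixed compact subset of $B$ and for which $x_0$ is non-degenerate.
\end{lemma}
{\bf Proof.} Keep $\kappa$ fixed for the moment. Let $\mathcal J$ be the vector space of $1$-jets at $x_0$ of fields $F$ with $\nabla\cdot(\kappa F)(x_0)=0$. Such a jet is determined by the values at $x_0$ of $\nabla\times F$, of $F$, and of the symmetric trace-free part $(\nabla F)^\circ$ of $\nabla F$.

We claim that every element of $\mathcal J$ is the jet of a smooth solution of $\CC F=\kappa F$ near $x_0$. A direct computation shows that $F=G+\nabla(\kappa^{-1}\nabla\cdot G)$ is a solution whenever
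\[
\Delta G+\kappa G-\kappa^{-1}(\nabla\cdot G)\nabla\kappa=0 .
\]
In the variable $y=(x-x_0)/r$ this system is $\Delta_yG=0$ up to lower order terms of size $O(r)$. For small $r$, solve it in $|y|<1$ with the boundary values of a harmonic vector polynomial $G_0(y)$ of degree at most $3$. The solution is linear in $G_0$. By the Schauder estimates it tends to $G_0$ in $C^3$ as $r\to0$. Hence
\[
\big(r\nabla\times F,\ r^2\kappa F,\ r^3\kappa(\nabla F)^\circ\big)(x_0)\ \longrightarrow\ \big(\nabla\times G_0,\ \nabla(\nabla\cdot G_0),\ \nabla^2(\nabla\cdot G_0)\big)(0).
\]
The three entries on the right depend on the parts of $G_0$ of degrees $1$, $2$ and $3$ respectively. The first is an arbitrary vector. Since $\partial_1$ maps harmonic polynomials onto harmonic polynomials, the second is an arbitrary vector and the third an arbitrary symmetric trace-free matrix. So the limiting linear map is onto, and the same holds for small $r$. This proves the claim.

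Next, $\mathcal J$ contains a non-degenerate jet. Write $F=F_3\,(\frac{\rho+\tau}2,\frac{\rho-\tau}{2i},1)$ with $F_3(x_0)=1$. The $1$-jets of $\rho$ and $\tau$ are arbitrary, because the divergence condition can be solved for $\partial_3F_3$. Take $\rho=1$, $\tau=0$ and $\bar X\rho=i$ at $x_0$. Then the first five quantities in (\ref{nd}) are non-zero. By (\ref{gid}), $g_\tau=4/9$, so $X\tau$ can be chosen to make $\Theta\neq0$.

Let $F$ be a local solution with this jet. After denominators are cleared, the quantities (\ref{nd}) for $E+t(F-E)$ at $x_0$ are polynomials in $t\in\R$ which do not vanish at $t=1$. So $x_0$ is non-degenerate for all but finitely many $t$.

Choose a cutoff $\chi$, equal to $1$ near $x_0$, supported in a small ball in which $F$ is defined and $E\ne0$. For $\Lambda=2,3,\dots$ let
\[
U=(E+e^{-\Lambda}\chi(F-E),\ \kappa).
\]
The error $\Phi(U)$ is negligible and is supported in $K=\supp\nabla\chi$. By Remark \ref{single}, for large $\Lambda$ it is removed by a negligible correction supported in $K_{1/\Lambda}$. This correction vanishes near $x_0$. \hfill$\Box$\\

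{\bf Proof of Theorem \ref{main}.} If $E^0\equiv0$ in $B$, then $\gamma_0$ can be changed arbitrarily inside $B$ without changing the fields, and the assertion is clear. Otherwise, by Lemma \ref{generic}, it suffices to approximate in $C^\infty$ a solution $(E,\kappa)$ which has a non-degenerate point $x_0\in B$.

Since $E(x_0)\times\zeta\ne0$, we can choose the vectors $\eta_j$ of Section 3 so that $\det(\zeta,\eta_j,E(x_0))\ne0$. Fix an open ball $B_0\Subset B$ centred at $x_0$. We take it so small that Lemma \ref{packet} holds for $y\in\overline{B_0}$, and that $E_3$, $E\cdot E$ and these determinants have no zero in $\overline{B_0}$.

\emph{Step 1: an approximate solution.} Let $d(x)$ be the distance from $x\in B_0$ to $\partial B_0$. Let $n_0$ be a large integer; no constant below depends on it. Cover $B_0$ by the sets
\[
\Sigma_{n_0}=\{d\ge2^{-n_0}\},\qquad \Sigma_n=\{2^{-n}\le d\le2^{-n+1}\}\quad(n>n_0).
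\]
Let $O_n$ be the open $2^{-n-3}$-neighbourhood of $\Sigma_n$. Then $O_n\subset\Sigma_{n-1}\cup\Sigma_n\cup\Sigma_{n+1}$, with $\Sigma_{n_0-1}=\emptyset$, and $O_n\cap O_{n'}=\emptyset$ if $|n-n'|\ge2$. Put
\[
\lambda_n=2^{6n},\qquad a_n=2^{-n^2}.
\]
Thus $a_n=O(\lambda_n^{-N})$ for all $N$, while $\lambda_n^{-1}\le a_{n\pm1}/a_n\le\lambda_n$.

Choose a set $\Gamma_n\subset\Sigma_n$ of at most $C\lambda_n^3$ points such that each point of $\Sigma_n$ is within $1/\lambda_n$ of $\Gamma_n$. For complex numbers $|z_{n,y,j}|\le1$ define
\begin{equation}\label{sum}
(e,\delta)=\sum_{n\ge n_0}a_n\lambda_n^{-4}\sum_{y\in\Gamma_n}\ \sum_{j=1}^2z_{n,y,j}\,(e,\delta)_{y,j\lambda_n}.
\end{equation}
The $n$-th term is supported in $O_n$ and has $C^l$ norm $O(a_n\lambda_n^{l-1})$. So the sum is smooth on $\R^3$, and $e$ is constrained. Let
\[
R=\CC e-\kappa e-\delta E-\delta e .
\]
On $O_n$ only three terms of the outer sum contribute, and (\ref{pk1}) gives
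\begin{equation}\label{bounds}
|\partial^\alpha(e,\delta)|\le C_\alpha a_n\lambda_n^{|\alpha|},\qquad |\partial^\alpha R|\le C_{\alpha,N}\,a_n\lambda_n^{-N}\qquad\hbox{on }O_n .
\end{equation}
For the product $\delta e$ we have used $a_n^2=O(a_n\lambda_n^{-N})$ for all $N$.

\emph{Step 2: choice of the coefficients.} Let the $z_{n,y,j}$ be independent and uniformly distributed in the unit disc. Consider the map
\[
\pi_n=a_n^{-1}(X\cdot e,\ Y\cdot e):\ O_n\to\C^2 .
\]
Fix $x\in\Sigma_n$, and take $y\in\Gamma_n$ with $|x-y|\le1/\lambda_n$. When the other coefficients are held fixed, $\pi_n(x)$ is an affine function of $(z_{n,y,1},z_{n,y,2})$. By (\ref{pk2}), the modulus of its complex determinant is at least
\[
\tfrac14\lambda_n^{-9}\,\big|\tfrac12c_1c_2+O(\lambda_n^{-1})\big|\ \ge\ c\lambda_n^{-9}.
\]
Hence the probability that $|\pi_n(x)|\le2t$ is at most $Ct^4\lambda_n^{18}$.

Take $t=\lambda_n^{-22}$. By (\ref{bounds}), $|\nabla\pi_n|\le C\lambda_n$. So there is a fixed set of at most $C(\lambda_n/t)^3$ points of $\Sigma_n$ such that, if $|\pi_n|\le t$ somewhere in $\Sigma_n$, then $|\pi_n|\le2t$ at one of these points. This event has probability at most $Ct\lambda_n^{21}=C/\lambda_n$. For large $n_0$ these probabilities have sum less than $1$. We may therefore fix the coefficients so that $|\pi_n|>\lambda_n^{-22}$ on $\Sigma_n$ for every $n\ge n_0$. By (\ref{XY}), $|X\cdot e|+|Y\cdot e|\le C|e\times E|$, and so
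\begin{equation}\label{lower}
|e\times E|\ge c\,a_n\lambda_n^{-23}\qquad\hbox{on }O_n .
\end{equation}

\emph{Step 3: removal of the error.} Let $U=(E,\kappa,e,\delta)$, so that $\Phi_1(U)=(0,R)$. Let $U_n$ be obtained by dividing the last two entries of $U$ by $a_n$. Then $\Phi_{a_n}(U_n)$ is $\Phi_1(U)$ with its second component divided by $a_n$.

We apply Proposition \ref{exact} to the family indexed by the pairs $(n_0,n)$ with $n\ge n_0$, taking $a=a_n$ and $\Lambda=\lambda_n^{24}$. By (\ref{bounds}), $U_n$ satisfies (\ref{H}) and the required derivative bounds on $O_n$. Lemma \ref{span}, (\ref{lower}) and the smooth dependence of $\GG$ on $a$ give, for large $n_0$,
\begin{equation}\label{margin}
s_{\min}(\GG_{a_n}(U_n))\ge c\lambda_n^{-23}-Ca_n\ge2\Lambda^{-1}\qquad\hbox{on }O_n .
\end{equation}
Take a partition of unity $\sum_{n\ge n_0}\chi_n=1$ on $B_0$, with $\chi_n$ supported within distance $2^{-n-4}$ of $\Sigma_n$ and $\|\chi_n\|_l\le C_l2^{nl}$. For $K=\supp\chi_n$ we have $K_{1/\Lambda}\subset O_n$. By (\ref{bounds}), $f_n=-(0,\chi_nR/a_n)$ is negligible.

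First treat the even $n$. For large $n_0$ the proposition gives negligible constrained corrections of $U_n$ which change $\Phi_{a_n}$ by $f_n$. Multiply their last two entries by $a_n$ and add them to $U$. Their supports are disjoint, so $\Phi_1(U)$ becomes $(0,\sum_{n\ \mathrm{odd}}\chi_nR)$.

For odd $n$, this has changed $U_n$ on $O_n$ by a negligible amount, because $a_{n\pm1}/a_n\le\lambda_n$. In view of (\ref{margin}), the hypotheses of the proposition still hold. After increasing $n_0$ again, we can therefore treat the odd $n$ in the same way. We arrive at $\hat U=(\hat E,\hat\kappa,\hat e,\hat\delta)$ with $\Phi_1(\hat U)=0$ in $B_0$ and $\hat e$ constrained.

\emph{Step 4: conclusion.} The $n$-th term of (\ref{sum}) and the $n$-th correction are supported in $O_n$ and have $C^l$ norm at most $C_l2^{-n}$. Hence $\hat U-(E,\kappa,0,0)$ is smooth, vanishes outside $B_0$, and tends to zero in every $C^l$ as $n_0\to\infty$. In particular $\Phi_1(\hat U)=0$ in all of $\Omega$. Set
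\[
(E^1,\kappa_1)=(\hat E,\hat\kappa),\qquad (E^2,\kappa_2)=(\hat E+\hat e,\ \hat\kappa+\hat\delta),
\]
and let $\gamma_j=i\kappa_j/(\omega\mu)$ and $H^j=i\nabla\times E^j/(\omega\mu)$. For large $n_0$ the $\gamma_j$ have positive real and imaginary parts, and (a) holds. Since $\hat e$ is constrained, (b) holds.

The corrections are negligible compared with the lower bound (\ref{lower}), so $\hat e\not\equiv0$ and the two solutions are different. They agree outside $\overline{B_0}$, and $E^1_3$ has no zero in $\overline{B_0}$. Theorem \ref{unique} now gives (c). \hfill$\Box$

\section{Consequences for reconstruction}

{\bf Proof of Corollary \ref{many}.} Choose disjoint balls $B_1,B_2,\dots$ inside a compact subset of $B$. Apply Theorem \ref{main} in $B_l$, with $2^{l+1}k$ in place of $k$. This gives two perturbations of $(\gamma_0,E^0,H^0)$ supported in $B_l$, which change $H^+$ in the same way and $\sigma$ in different ways. Select one of the two for each $l$, and add them all to $(\gamma_0,E^0,H^0)$. The partial sums solve (\ref{max}), because the supports are disjoint, and they converge in $C^\infty$. All the limits satisfy (a) and have the same $H^+$. Different selections give different conductivities. \hfill$\Box$\\

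{\bf Proof of Corollary \ref{unstable}.} Since $\sigma>0$ on $\overline\Omega$, the Lax--Milgram lemma gives a unique solution $(E,H)\in H(\mathrm{curl},\Omega)^2$ of the boundary value problem, depending continuously on $\gamma$. Thus $\DD$ is continuous. The solution is smooth in $\Omega$, because $\Delta E+\nabla(E\cdot\nabla\kappa/\kappa)+\kappa E=0$.

Let $\mathcal A_j$ be the set of $\gamma\in\mathcal A$ for which there is $q\in C_c^\infty(B)$ with $\|q\|_j<1/j$, $\gamma+q\in\mathcal A$ and
\[
\|\re q\|_{L^2}>j\,\psi\big(\|\DD(\gamma+q)-\DD(\gamma)\|\big).
\]
This set is open by continuity. It is dense by Theorem \ref{main}, since for $\gamma=\gamma_1$ and $q=\gamma_2-\gamma_1$ the left side is positive and the right side is zero. The set $\mathcal A$ is open in a Fr\'echet space, so by Baire's theorem $\bigcap_j\mathcal A_j$ is a dense $G_\delta$ subset of $\mathcal A$. \hfill$\Box$

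\subsection*{Conclusion}

For direct currents, one interior function and the boundary voltage determine the conductivity. We have shown that the corresponding statement at radio frequencies is false. One transmit field, even with complete knowledge of the medium and the fields outside a small ball, does not determine a smooth isotropic admittivity, and the failure occurs arbitrarily close to every smooth medium. Hence no algorithm using these data can recover all the admittivities in any $C^\infty$ neighbourhood. A uniqueness or convergence theorem for such a method requires further information, such as additional fields, knowledge of the permittivity, or a structural assumption stronger than smoothness.

\begin{thebibliography}{99}

\bibitem{Ale} G. Alessandrini, Stable determination of conductivity by boundary measurements, Appl. Anal. 27 (1988), 153--172.

\bibitem{Ali} S. Alinhac, Non-unicit\'e du probl\`eme de Cauchy, Ann. of Math. 117 (1983), 77--108.

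\bibitem{AKLKS} H. Ammari, H. Kwon, Y. Lee, K. Kang and J. K. Seo, Magnetic resonance-based reconstruction method of conductivity and permittivity distributions at the Larmor frequency, Inverse Problems 31 (2015), 105001; arXiv:1409.6095.

\bibitem{Ard} A. Arduino, Mathematical methods for magnetic resonance based electric properties tomography, doctoral dissertation, Politecnico di Torino, 2018.

\bibitem{Coh} P. Cohen, The non-uniqueness of the Cauchy problem, O.N.R. Technical Report 93, Stanford, 1960.

\bibitem{GB} C. Guo and G. Bal, Reconstruction of complex-valued tensors in the Maxwell system from knowledge of internal magnetic fields, arXiv:1308.5872.

\bibitem{Haa} E. M. Haacke, L. S. Petropoulos, E. W. Nilges and D. H. Wu, Extraction of conductivity and permittivity using magnetic resonance imaging, Phys. Med. Biol. 36 (1991), 723--734.

\bibitem{Hor} L. H\"ormander, Linear Partial Differential Operators, Springer, 1963, Chapter VI.

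\bibitem{JSH} M. Joy, G. Scott and M. Henkelman, In vivo detection of applied electric currents by magnetic resonance imaging, Magn. Reson. Imaging 7 (1989), 89--94.

\bibitem{Kal} A. K\"all\'en, Isometric embedding of a smooth compact manifold with a metric of low regularity, Ark. Mat. 16 (1978), 29--50.

\bibitem{Kat} U. Katscher et al., Determination of electric conductivity and local SAR via B1 mapping, IEEE Trans. Med. Imaging 28 (2009), 1365--1374.

\bibitem{KU} K. Krupchyk and G. Uhlmann, Uniqueness in an inverse boundary problem for a magnetic Schr\"odinger operator with a bounded magnetic potential, Comm. Math. Phys. 327 (2014), 993--1009.

\bibitem{KS} P. Kuchment and D. Steinhauer, Stabilizing inverse problems by internal data, Inverse Problems 28 (2012), 084007.

\bibitem{CSI} R. Leijsen, W. Brink, C. van den Berg, A. Webb and R. Remis, 3-D contrast source inversion-electrical properties tomography, IEEE Trans. Med. Imaging 37 (2018), 2080--2089.

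\bibitem{Rev} R. Leijsen, W. Brink, C. van den Berg, A. Webb and R. Remis, Electrical properties tomography: a methodological review, Diagnostics 11 (2021), 176.

\bibitem{Lew} H. Lewy, An example of a smooth linear partial differential equation without solution, Ann. of Math. 66 (1957), 155--158.

\bibitem{LM} R. Lopez and A. Moradifam, Stability of current density impedance imaging, arXiv:1905.12860.

\bibitem{Man} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, Inverse Problems 17 (2001), 1435--1444.

\bibitem{MSp} A. Marino and S. Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}D_j)$ con operatori $\sum D_j(\beta D_j)$, Ann. Scuola Norm. Sup. Pisa 23 (1969), 657--673.

\bibitem{MS} C. Montalto and P. Stefanov, Stability of coupled-physics inverse problems with one internal measurement, Inverse Problems 29 (2013), 125004.

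\bibitem{MNT} A. Moradifam, A. Nachman and A. Timonov, A convergent algorithm for the hybrid problem of reconstructing conductivity from minimal interior data, Inverse Problems 28 (2012), 084003.

\bibitem{NTT} A. Nachman, A. Tamasan and A. Timonov, Recovering the conductivity from a single measurement of interior data, Inverse Problems 25 (2009), 035014.

\bibitem{NWMJ} A. Nachman, D. Wang, W. Ma and M. Joy, A local formula for inhomogeneous complex conductivity as a function of the RF magnetic field, ISMRM 15th Annual Meeting, 2007.

\bibitem{N1} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.

\bibitem{N2} J. Nash, The imbedding problem for Riemannian manifolds, Ann. of Math. 63 (1956), 20--63.

\bibitem{Pal} V. Palamodov, An analytic method for the inverse problem of MREPT, Inverse Problems 32 (2016), 035003.

\bibitem{ST} M. Salo and L. Tzou, Carleman estimates and inverse problems for Dirac operators, Math. Ann. 344 (2009), 161--184.

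\bibitem{SJAH} G. Scott, M. Joy, R. Armstrong and M. Henkelman, RF current density imaging in homogeneous media, Magn. Reson. Med. 28 (1992), 186--201.

\bibitem{SS} Y. Song and J. K. Seo, Conductivity and permittivity image reconstruction at the Larmor frequency using MRI, SIAM J. Appl. Math. 73 (2013), 2262--2280.

\bibitem{Tar} L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, Proc. Roy. Soc. Edinburgh A 115 (1990), 193--230.

\bibitem{Rough} Sharp nonuniqueness for Calder\'on's problem below $W^{1,2}$, preprint, arXiv:2612.48640.

\end{thebibliography}

\end{document}
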